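\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\title{\textbf{On the Hardness of Nucleolus Testing for Bipartite 3-Matching Games: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
K\"onemann, Toth, and Zhou proved that recognizing the nucleolus of an unweighted bipartite 3-matching game is NP-hard in graphs of maximum degree 7.
We give a short proof by one direct reduction from \textsc{Exact Cover by 3-Sets}, with no intermediate subgraph problem and no linear programming.
The proof also lowers the degree bound to 4, which is best possible unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

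Picture a market of buyers and sellers in which certain pairs can sign a contract worth one unit, and nobody can sign more than three contracts.
How the traders should divide the proceeds is a question about a cooperative game.

Let $G=(N,E)$ be a simple graph.
A \emph{3-matching} is a set of edges that meets each vertex at most three times.
In the \emph{unweighted 3-matching game} $(N,\nu)$ on $G$, the players are the vertices, and the value $\nu(S)$ of a \emph{coalition} $S\subseteq N$ is the largest size of a 3-matching in $G[S]$.
This is the case $b\equiv 3$, with unit weights, of a simple $b$-matching game.

For an \emph{allocation} $x\in\mathbb{R}^N$, write $x(S):=\sum_{v\in S}x(v)$.
It is an \emph{imputation} if $x(N)=\nu(N)$ and $x(v)\geq\nu(\{v\})=0$ for every player $v$.
The \emph{excess} of $S$ is $e(S,x):=x(S)-\nu(S)$.
Let $\theta(x)$ list the excesses of all coalitions other than $\varnothing$ and $N$, from smallest to largest.
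Schmeidler \cite{schmeidler} showed that exactly one imputation maximizes $\theta$ lexicographically.
That imputation is the \emph{nucleolus}.

In Section~\ref{sec:hardness} we prove the following.

\begin{thm}\label{thm:main}
It is NP-hard to decide whether a given allocation is the nucleolus of the unweighted 3-matching game on a bipartite graph.
This holds even if the graph has maximum degree 4 and the allocation is $x^*\equiv\frac32$.
\end{thm}

With degree bound 7, this is the main theorem of K\"onemann, Toth, and Zhou \cite{ktz}.
Hardness has the same meaning as in their proof: an instance of an NP-complete problem has answer ``yes'' exactly when $x^*$ is \emph{not} the nucleolus.
Thus the problem is coNP-hard under many-one reductions, and NP-hard under Turing reductions with a single query.
It follows that computing the nucleolus is NP-hard as well.

The argument in \cite{ktz} is the only earlier proof we know of.
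Its main obstacle is that the nucleolus reacts both to cubic subgraphs and to subgraphs that are cubic apart from two vertices of degree 2.
The authors first prove that finding the latter is NP-hard, by following the two exceptional vertices through a gadget graph.
They then attach a second layer of gadgets and analyze two rounds of the Kopelowitz scheme of linear programs, using tables of excesses.

Three observations replace that work.
First, we use three copies of the input, so one copy avoids both exceptional vertices and we never have to locate them.
Second, a coalition of small excess need not be ruled out if its complement has equally small excess.
Third, when $x^*$ is not the nucleolus, a transfer between two adjacent players improves it.

\subsection{Related Work}

The nucleolus can be computed in polynomial time for weighted matching games \cite{kpt}, and for bipartite $b$-matching games with $b\equiv1$ on one side \cite{bateni}.
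Some cases with $b\leq2$ are solved in \cite{ktz} and by Ebert and Ellerbrock \cite{ee}.
Aziz and Cs\'aji \cite{ac} prove hardness for the nucleon, a multiplicative variant, when $b\leq3$.
See \cite{survey} for a survey.

Several of our ingredients come from earlier work.
Testing the allocation $\frac32$ on a graph with a spanning cubic subgraph, and studying the coalitions of excess below $\frac32$, is the plan of \cite{ktz}.
That paper builds on the hardness proof for core membership by Bir\'o, Kern, Paulusma, and Wojuteczky \cite{bkpw}.
Using a connected piece of degree-3 vertices to force every element of an exact cover instance into a subgraph goes back to Plesn\'ik \cite{plesnik}.
Counting edges modulo 3 also appears in \cite{ktz}.
The same count underlies the remark in \cite{benedek} that a bipartite graph cannot be cubic apart from one vertex of degree 2.
The only hardness result we assume is Theorem~\ref{thm:x3c}, which is also the starting point of \cite{ktz}.

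\subsection{A Criterion for the Nucleolus}

We recognize the nucleolus through the following special case of Kohlberg's criterion \cite{kohlberg}, which we prove from the definition.

\begin{lem}\label{lem:criterion}
Let $x^*$ be an imputation and let $c\in\mathbb{R}$. Suppose that
\begin{enumerate}
\item[(i)] $e(\{v\},x^*)\leq c$ for every player $v$, and
\item[(ii)] $e(N\setminus S,x^*)\leq e(S,x^*)$ for every coalition $S$ with $e(S,x^*)<c$.
\end{enumerate}
Then $x^*$ is the nucleolus.
\end{lem}

\begin{proof}
Let $x\neq x^*$ be an imputation.
Among the coalitions $S$ with $x(S)\neq x^*(S)$, choose one that minimizes $t:=e(S,x^*)$.
Since $x(N)=x^*(N)$, there is a coalition $T$ with
\[
x(T)<x^*(T)\qquad\text{and}\qquad e(T,x^*)\leq t.
\]
Indeed, if $t\geq c$, then by (i) we can take $T=\{v\}$ for any $v$ with $x(v)<x^*(v)$.
If $t<c$, then by (ii) we can take one of $S$ and $N\setminus S$.

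Let $k$ be the number of entries of $\theta(x^*)$ below $t$.
By the choice of $t$, the corresponding $k$ coalitions have the same excess under $x$ as under $x^*$.
Hence $T$ is not one of them, and yet $e(T,x)<t$.
It follows that $\theta_i(x)\leq\theta_i(x^*)$ for $i\leq k$, and $\theta_{k+1}(x)<t\leq\theta_{k+1}(x^*)$.
So $\theta(x)$ is lexicographically smaller than $\theta(x^*)$.
\end{proof}

\section{Hardness}\label{sec:hardness}

We prove Theorem~\ref{thm:main} by a reduction from the following problem.

\begin{prob}[\textsc{Exact Cover by 3-Sets}]
The input is a finite set $X$ and a family $\mathcal{C}$ of 3-element subsets of $X$.
The question is whether some subfamily of $\mathcal{C}$ partitions $X$.
Such a subfamily is an \emph{exact cover}.
\end{prob}

\begin{thm}[Gonzalez \cite{gonzalez}]\label{thm:x3c}
\textsc{Exact Cover by 3-Sets} is NP-complete on the instances in which each element of $X$ lies in exactly three members of $\mathcal{C}$.
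\end{thm}

\subsection{The Reduction}

Fix an instance $(X,\mathcal{C})$ as in Theorem~\ref{thm:x3c}, with $n:=|X|\geq3$.
We build a graph $G=(N,E)$ in three steps; see Figure~\ref{fig:gadget}.

\paragraph{Step I.}
Take three disjoint copies $(X_i,\mathcal{C}_i)$, $i=1,2,3$, of the instance, and put $U:=X_1\cup X_2\cup X_3$.
The elements and the sets of these copies are vertices of $G$.
Join each set to its three elements.

\paragraph{Step II.}
Let $K$ be the prism, consisting of two $n$-cycles and $n$ rungs that join corresponding vertices.
It is cubic and has $3n$ edges, which we label bijectively by $U$.
It is also 3-edge-connected: a cut contains all the rungs if it splits neither cycle, at least two cycle edges and a rung if it splits exactly one, and at least four cycle edges if it splits both.

A \emph{frame} is a copy of $K$ with every edge subdivided once.
We call its original vertices \emph{corners} and its new vertices \emph{midpoints}.
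Add three disjoint frames $W_1,W_2,W_3$ to $G$.
For $a\in U$, let $u_a^j$ be the midpoint of the edge labelled $a$ in $W_j$.

\paragraph{Step III.}
For each $a\in U$, add a \emph{port} $p_a$ adjacent to $u_a^1$, $u_a^2$, $u_a^3$, and $a$.
We call the edge $p_aa$ a \emph{link}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  sideA/.style={circle,draw,minimum size=7mm,inner sep=0pt},
  sideB/.style={rectangle,draw,minimum size=3mm}]
\node[sideB,minimum size=6mm] (p) at (0,0) {$p_a$};
\node[sideA] (a) at (2.2,0) {$a$};
\draw[dashed,thick] (p) -- node[above] {\small link} (a);
\foreach \idx/\hgt in {1/1.1,2/0,3/-1.1}{
  \node[sideA] (u\idx) at (-1.8,\hgt) {$u_a^{\idx}$};
  \node[sideB] (c\idx) at (-3.2,\hgt+0.27) {};
  \node[sideB] (d\idx) at (-3.2,\hgt-0.27) {};
  \node at (-4,\hgt) {$W_{\idx}$};
  \node[sideB] (s\idx) at (3.8,\hgt) {};
  \draw (p) -- (u\idx);
  \draw (u\idx) -- (c\idx);
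  \draw (u\idx) -- (d\idx);
  \draw (a) -- (s\idx);
}
\node at (-3.2,-1.9) {\small corners};
\node at (3.8,-1.9) {\small sets containing $a$};
\end{tikzpicture}
\caption{The graph $G$ near a port. Circles lie in $A$, squares lie in $B$, and solid edges lie in $F$.}
\label{fig:gadget}
\end{figure}

\medskip
The graph $G$ has $24n$ vertices and can be built in polynomial time.
It is bipartite: one side $A$ consists of the elements and midpoints, and the other side $B$ consists of the sets, ports, and corners.
Elements and ports have degree 4, and all other vertices have degree 3.

Let $F$ be the set of edges that are not links, and let $F[S]$ consist of the edges of $F$ with both ends in $S$.
Every vertex meets exactly three edges of $F$.
Hence $\nu(N)=\frac32|N|$, and $x^*\equiv\frac32$ is an imputation.

Given a coalition $S$ and a maximum 3-matching $M$ of $G[S]$, define the \emph{slack} of $v\in S$ as $s(v):=3-\deg_M(v)$.
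Summing over $S$ gives
\begin{equation}\label{eq:slack}
s(S)=3|S|-2|M|=2\,e(S,x^*).
\end{equation}
In particular, every excess under $x^*$ is a non-negative multiple of $\frac12$.
Also, since $M$ has no edge leaving $S$,
\begin{equation}\label{eq:degree3}
\text{if $v\in S$ has degree 3 in $G$, then at most $s(v)$ of its neighbours lie outside $S$.}
\end{equation}

\subsection{Correctness}

Lemmas~\ref{lem:uniform} and~\ref{lem:not uniform} show that $x^*$ is the nucleolus if and only if $(X,\mathcal{C})$ has no exact cover.
Together with Theorem~\ref{thm:x3c}, this proves Theorem~\ref{thm:main}.
The first lemma rests on the next proposition, which we prove in Section~\ref{sec:small}.

\begin{prop}\label{prop:no links}
If there is no exact cover, then $\nu(S)=|F[S]|$ for every coalition $S$ with $e(S,x^*)<\frac32$.
\end{prop}

\begin{lem}\label{lem:uniform}
If there is no exact cover, then $x^*$ is the nucleolus.
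\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:criterion} with $c=\frac32$.
Singletons have excess $\frac32$, so (i) holds.
For (ii), suppose $e(S,x^*)<\frac32$, and let $d$ be the number of edges of $F$ between $S$ and $N\setminus S$.
Since $(N,F)$ is cubic,
\[
3|S|-2|F[S]|=d=3|N\setminus S|-2|F[N\setminus S]|.
\]
By Proposition~\ref{prop:no links}, the left side equals $2\,e(S,x^*)$.
The right side is at least $2\,e(N\setminus S,x^*)$, because $F[N\setminus S]$ is a 3-matching.
\end{proof}

\begin{lem}\label{lem:not uniform}
If there is an exact cover, then $x^*$ is not the nucleolus.
\end{lem}

\begin{proof}
Delete from $G$ the frame $W_3$ and, in each of the three copies, the sets of an exact cover.
Let $S$ be the set of remaining vertices.
Each port and each element has lost exactly one neighbour, and no other vertex of $S$ has lost any.
So $G[S]$ is cubic and $e(S,x^*)=0$.

Fix $a\in U$, and let $x$ be the imputation obtained from $x^*$ by moving $\frac14$ from $u_a^3$ to $p_a$.
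Every positive excess was at least $\frac12$, so it stays positive.
By \eqref{eq:slack} and \eqref{eq:degree3}, a coalition of excess zero under $x^*$ that contains $u_a^3$ also contains $p_a$, so no zero excess decreases.
Finally, $S$ contains $p_a$ but not $u_a^3$, so its excess becomes positive.
Thus $\theta(x)$ is non-negative and has fewer zeros than $\theta(x^*)$, which makes it lexicographically larger.
\end{proof}

\subsection{Coalitions of Small Excess}\label{sec:small}

It remains to prove Proposition~\ref{prop:no links}.
Fix a coalition $S$ with $e(S,x^*)<\frac32$ and a maximum 3-matching $M$ of $G[S]$.
By \eqref{eq:slack}, we have $s(S)\leq2$.

\begin{lem}\label{lem:sides}
We have $s(S\cap A)\leq1$ and $s(S\cap B)\leq1$.
\end{lem}

\begin{proof}
These non-negative integers equal $3|S\cap A|-|M|$ and $3|S\cap B|-|M|$, so they are congruent modulo 3.
Their sum is at most 2, so they are equal and at most 1.
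\end{proof}

\begin{lem}\label{lem:frames}
Each frame is contained in $S$ or disjoint from $S$.
\end{lem}

\begin{proof}
All vertices of a frame have degree 3 in $G$, so \eqref{eq:degree3} applies to them.
Suppose $S$ contains some but not all corners of the frame.
As $K$ is 3-edge-connected, at least three subdivided edges join a corner in $S$ to a corner outside $S$.
Each of them contains an edge of $G$ leaving $S$.
This gives $s(S)\geq3$, a contradiction.

If $S$ contains every corner of the frame, then a midpoint outside $S$ would give positive slack to two corners, both in $B$.
If $S$ contains no corner of the frame, then a midpoint in $S$ would have slack at least 2.
Lemma~\ref{lem:sides} excludes both possibilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no links}]
Since $F[S]$ is a 3-matching, it suffices to show that $|M|\leq|F[S]|$.
Lemma~\ref{lem:frames} leaves three cases.

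\smallskip\noindent
\underline{Case I: $S$ is disjoint from all frames.}
A port in $S$ would have slack at least 2, contrary to Lemma~\ref{lem:sides}.
So $G[S]$ has no link, and $M\subseteq F[S]$.

\smallskip\noindent
\underline{Case II: $S$ contains all frames.}
Each port in $S$ meets three edges of $F[S]$ and at most three edges of $M$.
No two ports are adjacent, and every edge of $M$ that avoids the ports lies in $F[S]$.
Hence $|M|\leq|F[S]|$.

\smallskip\noindent
\underline{Case III: $S$ contains one frame and is disjoint from another.}
By symmetry, say that $S$ contains $W_1$ and is disjoint from $W_3$.
The three vertex sets
\[
Z_i:=X_i\cup\mathcal{C}_i\cup\{p_a,u_a^1: a\in X_i\},\qquad i=1,2,3,
\]
are pairwise disjoint.
As $s(S)\leq2$, we can fix $i$ such that every vertex of $S\cap Z_i$ has slack zero.

Let $a\in X_i$.
Since $u_a^1\in S$, \eqref{eq:degree3} gives $p_a\in S$.
Since $u_a^3\notin S$, the other three edges at $p_a$ all lie in $M$, including the link.
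So $a\in S$, and $M$ joins $a$ to exactly two of the three sets that contain it.
A set of $\mathcal{C}_i$ has all three of its edges in $M$ if it lies in $S$, and none otherwise.
Therefore $a$ belongs to exactly one member of $\mathcal{C}_i\setminus S$.
This holds for every $a\in X_i$, so $\mathcal{C}_i\setminus S$ is an exact cover of $X_i$.
By hypothesis there is none, so this case does not occur.
\end{proof}

\section{Conclusion}

A single reduction shows that nucleolus testing is hard for unweighted bipartite 3-matching games of maximum degree 4.
The bound cannot be lowered unless $\mathrm{P}=\mathrm{NP}$.
If all degrees are at most 3, then $\nu(S)$ is the number of edges of $G[S]$.
Under $x(v)=\frac12\deg(v)$, the excess of $S$ is then half the number of edges leaving $S$, so $x$ is the nucleolus by Lemma~\ref{lem:criterion} with $c=\frac32$.
This formula is due to Deng and Papadimitriou \cite{dp}.

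Our reduction relies on capacity 3.
To our knowledge, the complexity of the nucleolus for general simple $b$-matching games with $b\leq2$ remains open; see \cite{ee} for recent progress.

\begin{thebibliography}{99}

\bibitem{ac}
H.~Aziz and G.~Cs\'aji.
Computing the nucleon of matching games.
arXiv:2610.29731, 2026.

\bibitem{bateni}
M.~Bateni, M.~Hajiaghayi, N.~Immorlica, and H.~Mahini.
The cooperative game theory foundations of network bargaining games.
In \emph{Proceedings of ICALP}, 2010. arXiv:1004.4317.

\bibitem{survey}
M.~Benedek, P.~Bir\'o, M.~Johnson, D.~Paulusma, and X.~Ye.
The complexity of matching games: A survey.
\emph{Journal of Artificial Intelligence Research}, 77:459--485, 2023.

\bibitem{benedek}
M.~Benedek, P.~Bir\'o, W.~Kern, D.~P\'alv\"olgyi, and D.~Paulusma.
Partitioned matching games for international kidney exchange.
arXiv:2301.13181, 2023.

\bibitem{bkpw}
P.~Bir\'o, W.~Kern, D.~Paulusma, and P.~Wojuteczky.
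The stable fixtures problem with payments.
\emph{Games and Economic Behavior}, 108:245--268, 2018.

\bibitem{dp}
X.~Deng and C.~H.~Papadimitriou.
On the complexity of cooperative solution concepts.
\emph{Mathematics of Operations Research}, 19:257--266, 1994.

\bibitem{ee}
D.~Ebert and A.~Ellerbrock.
Nucleolus computation by non-zero-constrained optimization.
arXiv:2605.29571, 2026.

\bibitem{gonzalez}
T.~F.~Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem{kohlberg}
E.~Kohlberg.
On the nucleolus of a characteristic function game.
\emph{SIAM Journal on Applied Mathematics}, 20:62--66, 1971.

\bibitem{kpt}
J.~K\"onemann, K.~Pashkovich, and J.~Toth.
Computing the nucleolus of weighted cooperative matching games in polynomial time.
\emph{Mathematical Programming}, 183:555--581, 2020.

\bibitem{ktz}
J.~K\"onemann, J.~Toth, and F.~Zhou.
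On the complexity of nucleolus computation for bipartite $b$-matching games.
\emph{Theoretical Computer Science}, 2024. arXiv:2105.07161.

\bibitem{plesnik}
J.~Plesn\'ik.
A note on the complexity of finding regular subgraphs.
\emph{Discrete Mathematics}, 49:161--167, 1984.

\bibitem{schmeidler}
D.~Schmeidler.
The nucleolus of a characteristic function game.
\emph{SIAM Journal on Applied Mathematics}, 17:1163--1170, 1969.

\end{thebibliography}

\end{document}
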